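\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title{\bf Polyhedra with four 3-cuts are hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brinkmann and Zamfirescu proved that polyhedra with at most three $3$-cuts are
hamiltonian. We prove the same for four $3$-cuts, which is new even for
triangulations. More generally, we show that in a polyhedron the vertices of any
face, together with any three further vertices, lie on a Tutte cycle. We also
obtain that polyhedra with at most five $3$-cuts are traceable, and that those
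with at most three $3$-cuts are $1$-hamiltonian. The last bound is best possible.
As six $3$-cuts do not guarantee a hamiltonian cycle, five is now the only
undecided number.
\end{abstract}

\section*{Introduction}

Whitney \cite{Wh} proved in 1931 that a plane triangulation without separating
triangles is hamiltonian, and in 1956 Tutte \cite{Tu} extended this to all
$4$-connected plane graphs. Both theorems tolerate a few $3$-cuts. Jackson and Yu
\cite{JY} showed that a triangulation is hamiltonian if its decomposition tree has
maximum degree at most $3$, and in particular if it has at most three $3$-cuts.
Brinkmann and Zamfirescu \cite{BZ} proved that every {\em polyhedron}, that is,
every $3$-connected plane graph, is hamiltonian if it has at most three $3$-cuts,
and traceable if it has at most four. There are non-hamiltonian triangulations
with six $3$-cuts \cite{BSV}. The cases of four and five $3$-cuts were left open
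in \cite{BZ}, also for triangulations, and we know of no later progress on them.
The area is surveyed by Ozeki, Van Cleemput and Zamfirescu \cite{OVZ}, who also
prove that polyhedra with at most two $3$-cuts are $1$-hamiltonian.

In this article we settle the case of four $3$-cuts. The proofs in \cite{BZ} and
\cite{JY} rest on a lemma of Jackson and Yu that gives a Tutte cycle through an
edge of a face and two vertices. We obtain a third vertex by asking only that the
cycle contains one of two consecutive edges of the face. As in the work of
Thomassen \cite{Th}, Thomas and Yu \cite{TY}, and Jackson and Yu, we delete a path
on the boundary, apply induction, and reroute the path through what was missed.
The additional idea is that the deleted path can be traversed in either direction,
so that the choice between two edges is passed on to the smaller graph.

Section~\ref{sec:basic} collects definitions and tools. Section~\ref{sec:main}
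begins with the inductive statement, Theorem~\ref{thm:tech}. From it we derive
the main result, Theorem~\ref{thm:four}, that polyhedra with at most four
$3$-cuts are hamiltonian, and the results on traceability, $1$-hamiltonicity and
decomposition trees. Section~\ref{sec:five} concerns five $3$-cuts, for which we
have only a partial result.

\section{Definitions and tools}\label{sec:basic}

Graphs are simple, and parallel edges created by a contraction are merged. We
identify a component with its vertex set. The {\em neighbours} of a vertex set $W$
are the vertices outside $W$ that are adjacent to a vertex of $W$.

We use the following facts from \cite{BZ} about a $3$-cut $S$ in a polyhedron $G$.

\begin{itemize}
\item $G-S$ has exactly two components, which we call the {\em sides} of $S$. No
face contains all of $S$, so every face meets at least one side.
\item If two vertices of $S$ are not adjacent, then they lie on a face that meets
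both sides.
\item For a side $Y$, the {\em edge closed component} arises from $G[Y\cup S]$ by
adding the missing edges inside $S$. It is a polyhedron in which $S$ is a facial
triangle.
\end{itemize}

\begin{definition}
\begin{itemize}
\item A cycle $Z$ of $G$ is a {\em Tutte cycle} if every component of $G-Z$ has at
most three neighbours. A path $Q$ is {\em Tutte in} a vertex set $W$ if every
component of $G[W]-Q$ has at most three neighbours in $G$.
\item A {\em circuit graph} $(L,F)$ is a $2$-connected plane graph $L$ with a facial
cycle $F$ that meets every component of $L-S$, for every $2$-cut $S$.
\item Neighbours of a vertex $a$ are {\em consecutive} if the edges joining them to
$a$ follow each other around $a$. If $p,q$ are consecutive, $G+pq$ arises by drawing
the edge $pq$ in the face between $ap$ and $aq$, unless it is already present.
\end{itemize}
\end{definition}

The following observations are immediate from the definitions.

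\begin{rem}\label{rem:conn}
\begin{itemize}
\item A plane graph $L$ with a facial cycle $F$ is a circuit graph if and only if
every non-empty vertex set disjoint from $F$ has at least three neighbours. In
particular, deleting a vertex from a polyhedron gives a circuit graph.
\item A $2$-cut $S$ of a circuit graph $(L,F)$ lies on $F$, and $L-S$ has exactly
two components. Each of them contains one of the two arcs of $F-S$.
\item If $G-a$ is $2$-connected and every non-empty vertex set avoiding $a$ and the
neighbours of $a$ has at least three neighbours, then $G$ is $3$-connected.
\end{itemize}
\end{rem}

\begin{lemma}[Jackson and Yu \cite{JY}, (3.2)]\label{lem:JY}
Let $(L,F)$ be a circuit graph, let $e$ be an edge of $F$, and let $r,r'$ be vertices
of $L$. Then there is a cycle $Z$ through $e$, $r$ and $r'$ such that every component
of $L-Z$ has at most three neighbours, and at most two if it meets $F$.
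\end{lemma}

By subdividing, we may also let $r$ and $r'$ be edges of $F$. For three edges this is
the three edge lemma of Thomas and Yu \cite{TY} and Sanders \cite{Sa}.

\begin{lemma}\label{lem:chain}
Let $p,q$ be consecutive neighbours of a vertex $a$ in a plane graph $G$ such that
$G+pq$ is a polyhedron, and let $M\subseteq V(G-a)$. Suppose that no block of $G-a$
contains more than two vertices of $M$, not counting $p$, $q$ and cut vertices. Then
$G$ has a Tutte cycle containing the path $paq$ and $M$.
\end{lemma}

\begin{proof}
As $(G+pq)-a$ is $2$-connected, the blocks of $G-a$ form a chain from $p$ to $q$. Let
$L$ be a block that is not a single edge, and let $p',q'$ be the vertices where the
chain enters and leaves it. Contract the rest of the chain, together with $pq$, to an
edge $p'q'$. This gives a circuit graph whose facial cycle contains $p'q'$ and all
neighbours of $a$ in $L$. By Lemma~\ref{lem:JY} there is a path in $L$ from $p'$ to
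$q'$ that contains $M\cap V(L)$ and is Tutte in $V(L)$, also when $a$ is counted as a
neighbour. Concatenate these paths and add $a$.
\end{proof}

\begin{lemma}\label{lem:side}
Let $Y$ be a side of a $3$-cut $\{a,h_1,h_2\}$ in a polyhedron $G$. A
{\em $Y$-path} is a path from $h_1$ to $h_2$ that has a non-empty interior contained
in $Y$ and is Tutte in $Y$.
\begin{description}
\item[(i)] Any two vertices of $Y$, not necessarily distinct, lie on a $Y$-path.
\item[(ii)] If $p,q\notin Y$ are consecutive neighbours of $a$ and $r\notin Y$, then
every $Y$-path extends to a Tutte cycle containing $paq$ and $r$.
\end{description}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:chain} to the edge closed component containing $Y$ and
the path $h_1ah_2$. For (ii), take the other edge closed component and insert a vertex
$z$ of degree $3$ into the triangle $ah_1h_2$. Lemma~\ref{lem:chain} gives a Tutte
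cycle through $paq$, $z$ and $r$. It contains $h_1zh_2$ and no other new edge. Replace
$h_1zh_2$ by the given path.
\end{proof}

\section{The main results on Tutte cycles and hamiltonian cycles}\label{sec:main}

We first prove the technical statement from which everything else follows.

\begin{theorem}\label{thm:tech}
Let $x,v,y$ be consecutive neighbours, in this order, of a vertex $a$ in a polyhedron
$G$. Let $M\subseteq V(G-a)$ with $|M|\le 3$, and assume:
\begin{itemize}
\item[$(*)$] if a side of a $3$-cut containing $a$ contains three vertices of $M$,
then it contains $v$ or $y$.
\end{itemize}
Then $G$ has a Tutte cycle that contains $M\cup\{y\}$, the edge $av$, and one of the
edges $ax$, $ay$.
\end{theorem}

\begin{proof}
Call the vertices of $M$ {\em marks}, and call a cycle as in the statement {\em good}.
Choose a counterexample with as few vertices as possible, and subject to this with as
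few edges as possible in $K=G-a$. By Lemma~\ref{lem:chain}, applied to $vay$, there
are three marks.

Let $C$ be the boundary of the face of $K$ that contained $a$, and regard this face as
the outer one. Let $A$ be the subpath of $C$ from $x$ to $y$ that avoids $v$, and put
$J=K-V(A)$. The $3$-cuts containing $a$ correspond to the $2$-cuts of $K$, and a good
cycle uses no edge at $a$ other than $ax,av,ay$. So we may add edges and assume that
the neighbours of $a$ are $v$ and all vertices of $A$.

\medskip\noindent{\bf Step 1: the $2$-cuts of $K$.}
\begin{itemize}
\item[(1)] {\em If $S$ is a $2$-cut of $K$, then a component of $K-S$ containing
neither $v$ nor $y$ contains at most one mark.}
\end{itemize}
Three marks are excluded by $(*)$. With two marks, Lemma~\ref{lem:side} gives a good
cycle through $vay$.

\begin{itemize}
\item[(2)] {\em If $\{q,q'\}\subseteq V(A)$ is a $2$-cut of $K$, then the component $Y$
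that avoids $v$ is a single mark, and $qq'$ is not an edge.}
\end{itemize}
By (1), $Y$ contains at most one mark. Let $G'$ be the edge closed component of
$\{a,q,q'\}$ that does not contain $Y$. If $Y$ contains a mark, insert a new mark $z$
of degree $3$ into the triangle $aqq'$ and delete the edge $qq'$. Then $G'$ is a
polyhedron by Remark~\ref{rem:conn}. It satisfies $(*)$, because a $2$-cut of $G'-a$
violating $(*)$ would avoid $z$ and violate $(*)$ in $K$ as well.

If (2) fails, then $G'$ is smaller than $G$ and has a good cycle. If this cycle uses
$qq'$ or $qzq'$, replace that part by a $Y$-path through the mark of $Y$, if there is
one. Otherwise $Y$ has no mark, and $Y$ either is a component left by the cycle or
joins one without giving it new neighbours. In each case $G$ has a good cycle, a
contradiction. This proves (2).

We call a mark as in (2) a {\em rim mark}. It follows from (2) that $A$ has no chord.
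It also follows that $J$ is connected: a component of $J$ avoiding $v$ would be cut
off by its first and last neighbour on $A$.

\medskip\noindent{\bf Step 2: lobes and rerouting.}
The embedding orders the set $\cE$ of edges between $A$ and $J$ linearly, from $x$ to
$y$. A {\em lobe} is a set $B\subseteq V(J-v)$ with a neighbour on $A$ such that $J[B]$
and $J-B$ are connected. The edges of $\cE$ that end in $B$ form an interval $\cE(B)$,
since an edge lying between two of them and ending in $J-B$ would be separated from $v$
by a cycle in $A\cup B$.

The {\em span} of $B$ is the subpath of $A$ between the first and the last edge of
$\cE(B)$. Let $\wh B$ consist of $B$ and the inner vertices of the span, and let $T(B)$
be the set of neighbours of $B$ in $J$. Every neighbour of $\wh B$ is $a$, an end of the
span, or a vertex of $T(B)$. Disjoint lobes have edge-disjoint spans.

A {\em branch at} a vertex $h$ of $J$ is a component of $J-h$ that avoids $v$. As $G$ is
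$3$-connected, a branch is a lobe whose span has at least one edge. A branch $B$ is
{\em heavy} if $\wh B$ contains at least two marks.

\begin{itemize}
\item[(3)] {\em Let $B$ be a lobe whose span has ends $u\ne u'$, and let $\wh B$ contain
$m$ marks.
\begin{itemize}
\item[(a)] If $m+|T(B)|\le 2$ and some cycle of $G-B$ contains the span and $T(B)$, then
there is a path from $u'$ to $u$ with its inner vertices in $\wh B$,
\item[(b)] if $B$ is a branch at $t$ and $m\le 1$, then there is a path from $u'$ to $t$
through $u$ with its other vertices in $\wh B$,
\end{itemize}
which in both cases contains the marks of $\wh B$ and is Tutte in $\wh B$.}
\end{itemize}
For (a), contract the part of the given cycle outside the span to a path through $T(B)$
with $|T(B)|+1$ edges. Let $F$ be the resulting cycle. The connected set $B$ lies on one
side of $F$, so $F$ together with $B$ and the edges at $B$ is a circuit graph. Apply
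Lemma~\ref{lem:JY} to the $|T(B)|+1$ edges and the $m$ marks.

For (b), take the span, $B$, $t$ and the edges at $B$. Add an edge $tu'$ by contracting a
path that runs from $t$ through $J-B$ to $v$ and then through $a$ to $u'$. As $a$ is
adjacent to the whole span, the span and $tu'$ lie on a common face. As $u$ has a
neighbour in $B$, they also lie on a common cycle, and we have a circuit graph. Apply
Lemma~\ref{lem:JY} to $tu'$, $u$ and the mark.

In both cases a component left over in $\wh B$ is adjacent to $a$ only if it meets the
span, and then it has at most two other neighbours. This proves (3).

\medskip
Suppose that no branch is heavy. The first edge of $\cE$ joins $x$ to $v$ or to a branch
$B_0$ at $v$. Take the cycle that runs from $a$ to $y$, along $A$ to $x$, directly or
through $B_0$ to $v$, and back to $a$. Reroute it by (3b) for $B_0$ and by (3a) for all
other branches at $v$. The result is a good cycle. So there is a heavy branch.

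\medskip\noindent{\bf Step 3: the inner path.}
Let $B$ be an inclusion-minimal heavy branch, say at $h$. Let $H$ be the block of $J$
that contains the edges from $h$ to $B$. Each vertex of $B$ lies in $H-h$ or in a branch
at a vertex of $H-h$, and none of these branches is heavy. Let $\pi\colon B\to V(H-h)$
fix the vertices of $H-h$ and send each of these branches to the vertex at which it is
attached. For $e\in\cE(B)$, let $\pi(e)$ be the image of the end of $e$ in $B$.

Give each mark $r\in\wh B$ a {\em shadow} in $H$. If $r\in B$, the shadow is $\pi(r)$. If
$r$ lies on $A$, the shadow is $\pi(e)$, where we may choose $e$ to be either the last
edge of $\cE$ at a vertex before $r$ or the first edge of $\cE$ at a vertex after $r$. The
definition gives:
\begin{itemize}
\item[(4)] {\em If $D=\pi^{-1}(W)$ is a lobe, then a mark of $\wh B$ lies in $\wh D$ if and
only if all its possible shadows lie in $W$.}
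\end{itemize}

Let $G_H$ arise from $H$ by adding a vertex $a'$ adjacent to $h$ and to all $\pi(e)$ with
$e\in\cE(B)$. It is a minor of $G$, in which $a'$ comes from $A$, $a$ and a path from $v$
towards $h$. Let $t_1$ and $t_2$ be the images of the first and the last edge of $\cE(B)$.
If $H$ is not a single edge, then $G_H$ is a polyhedron by Remark~\ref{rem:conn}, and
$t_1,h,t_2$ are consecutive neighbours of $a'$.

Consider a lobe $D=\pi^{-1}(W)$ with $T(D)=\{h_1\}$ or $T(D)=\{h_1,h_2\}$, whose span runs
from $u_1$ to $u_2$. A {\em left path} for $D$ is a path in $H[W\cup T(D)]$ from $h_1$ to the
image of the first edge of $\cE(D)$ that contains $T(D)$ and all shadows and is Tutte in $W$,
with neighbours counted in $G_H$. A {\em right path} is defined in the same way with the last
edge of $\cE(D)$.

\begin{itemize}
\item[(5)] {\em For some choice of the shadows there is a lobe $D$ for which one of the
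following holds.
\begin{itemize}
\item[(i)] $D=B$, $\wh D$ contains exactly two marks, and there are both a left and a right
path.
\item[(ii)] $D=B$, $\wh D$ contains three marks, and there is a left or a right path.
\item[(iii)] $T(D)=\{h_1,h_2\}$, $\wh D$ contains three marks, and there is a left path.
Moreover, $h_1$ is joined to $v$ in $J-D-h_2$, and $a,u_1,h_1,h_2,u_2$ surround $\wh D$ in
this cyclic order.
\end{itemize}}
\end{itemize}

If $H$ is a single edge, it is both a left and a right path for $B$. So assume that $G_H$ is a
polyhedron. If $\wh B$ contains only two marks, Lemma~\ref{lem:chain} gives (i). If it contains
three, consider $G_H$ with $a',t_1,h,t_2$ in the roles of $a,x,v,y$ and with the shadows as
marks. If $(*)$ holds there, the minimality of $G$ gives (ii).

Otherwise some side $Y$ of a $3$-cut $\{a',h_1,h_2\}$ of $G_H$ contains three shadows but
neither $h$ nor $t_2$. Choose $Y$ inclusion-minimal. Traverse the outer cycle of $H$ from $h$
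so that $t_1$ comes before $t_2$. As $Y$ contains a neighbour of $a'$, it meets this cycle in
an arc between $h$ and $t_2$. Let $h_1$ be the vertex just before this arc (possibly $h$) and
$h_2$ the vertex just after it. Then $D=\pi^{-1}(Y)$ is a lobe, and the last sentence of (iii)
holds.

If some mark is not in $\wh D$, then by (4) we can move its shadow out of $Y$.
Lemma~\ref{lem:side} then gives a Tutte cycle of $G_H$ through $ha't_2$ and all shadows, so (ii)
holds. For the same reason (ii) holds if some $Y$-path of $G_H$ contains the three shadows.
Assume that neither is the case.

Let $G_Y$ be $G_H[Y\cup\{a',h_1,h_2\}]$ with the edges $a'h_1$ and $a'h_2$ added. Then
$G_Y+h_1h_2$ is a polyhedron. Suppose that $G_Y-a'$ is not $2$-connected. By the minimality of
$Y$, none of its blocks contains all three shadows as non-cut vertices. So Lemma~\ref{lem:chain}
gives a $Y$-path through the shadows, contrary to our assumption. Hence $G_Y$ is a polyhedron.

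Let $w$ be the image of the first edge of $\cE(D)$. Then $w,h_1,h_2$ are consecutive neighbours
of $a'$ in $G_Y$. With these vertices in the roles of $x,v,y$, condition $(*)$ holds by the
minimality of $Y$. So $G_Y$ has a good cycle. It does not use $a'h_2$, as it would then give a
$Y$-path through the shadows. So it uses $a'h_1$ and $a'w$, and it contains $h_2$. Deleting $a'$
leaves a left path for $D$. This proves (5).

\medskip
Fix $D$ as in (5) and put $U=V(K)\setminus(\wh D\cup T(D)\cup\{u_1,u_2\})$. The set $U$ contains
at most one mark, and none in cases (ii) and (iii). Let $P$ be a path given by (5). In case (i) we
take the right path, unless $U$ contains a rim mark adjacent to $u_2$, in which case we take the
left path. Put $(u,u')=(u_1,u_2)$ if $P$ is a left path and $(u,u')=(u_2,u_1)$ otherwise. In all
cases $U$ contains no rim mark adjacent to $u$.

\medskip\noindent{\bf Step 4: the outer path.}
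\begin{itemize}
\item[(6)] {\em There is a path $Q$ from $h_1$ to $u'$ with inner vertices in $U\cup\{a\}$ that is
Tutte in $U$. It contains $av$, one of $ax$ and $ay$, every mark in $U$, and $y$ unless $y=u$.}
\end{itemize}

Assume for now that $u_1\ne u_2$. Let $L$ arise from $K$ by deleting $\wh D$ and $u$, and drawing
a {\em new path} where $\wh D$ was. This path is $h_1z_1u'$ in cases (i) and (ii), and
$h_1z_1h_2z_2u'$ in case (iii), with new vertices $z_i$. Let $G^*$ arise from $L$ by adding a vertex
$a^*$ adjacent to the vertices of the new path and to all neighbours of $a$ or $u$ in $L$. Then $G^*$
is plane. It has fewer vertices than $G$, because $\wh D$ contains more than $|T(D)|$ marks.

Let $M^*$ consist of the $z_i$ and the mark in $U$, if there is one. Then $|M^*|\le 2$. Let $c_0$ be
the neighbour of $a$ that is consecutive to $u$ and not on the span. If $u\in\{x,y\}$, then $c_0=v$.
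The argument below for $u=x$ does not use (1), and its mirror image proves (6) for $u=y$. So we
assume $u\ne y$.

\smallskip
{\em The cut vertices of $L+vy$ if $u=u_1$.} The new path, the part of $A$ from $u_2$ to $y$, the edge
$yv$ and a path in $J$ from $v$ to $h_1$ form a cycle. Delete the block containing this cycle from
$L+vy$. Let $X$ be a component of what remains, and let $q$ be its neighbour in the block.

Then $X$ is a component of $K-\{u,q\}$ that avoids $v$. So it contains the arc of $C$ that leads from
$u$, away from the span, to $q$. By (2) the vertex $q$ is not on $A$, as $U$ contains no rim mark
adjacent to $u$. Hence $q$ lies on $C$ between $x$ and $v$, possibly with $q=v$. Since $X$ contains a
neighbour of $a$, it contains $x$ and $c_0$. In particular there is at most one such $X$. The same
reasoning shows that every cut vertex of $L[X\cup\{q\}]$ separates $x$ from $q$. Also, $X$ contains no
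mark, since a mark in $U$ would now be a rim mark between $u_2$ and $y$.

If $X$ exists, we contract it into $a^*$, keep the names $G^*$ and $L=G^*-a^*$, and put $c=x^*=q$.
Otherwise we put $X=\emptyset$, $c=c_0$ and $x^*=x$. Now $L+vy$ is $2$-connected.

\smallskip
{\em The cut vertices of $L+vy$ if $u=u_2$.} Here $D=B$, and we show that there are none. If $z_1$ were
a cut vertex, the part of $A$ from $x$ to $u_1$ would have no neighbour in $J-D$. Then the first edge of
$\cE$ would end in $D$, so $u_1=x$. But then $\{h_1,u\}$ would be a $2$-cut of $K$ with component
$\wh D\cup\{x\}$, contradicting (1).

Let $q\ne z_1$ be a cut vertex, and let $Y$ be a component of $(L+vy)-q$ that avoids $z_1$. Then $Y$ is a
component of $K-\{u,q\}$, and the other component contains $\wh D$. By (1) the other component contains
$v$ or $y$. Because of the edge $vy$, the set $Y$ contains neither. So $q$ lies on $A$ between $u$ and $y$,
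and by (2) the set $Y$ is a rim mark adjacent to $u$, a contradiction. We put $X=\emptyset$, $c=c_0$ and
$x^*=x$.

\smallskip
{\em A cycle in $G^*$.} In both cases $G^*+vy$ is a polyhedron by Remark~\ref{rem:conn}. We claim that $G^*$
has a Tutte cycle $Z^*$ through $M^*\cup\{c,y\}$ that uses $a^*v$ and one of $a^*x^*$, $a^*y$. If $c=v$, this
follows from Lemma~\ref{lem:chain} applied to $va^*y$. So let $c\ne v$.

Suppose that a $2$-cut $S$ of $L+vy$ has a component $Y$ that contains $M^*\cup\{c\}$ and avoids $v$ and $y$.
Then $Y$ contains the arc of the outer cycle from $c$ to $z_1$ that avoids $v$. So all neighbours of $u$ in $L$
lie in $Y\cup S$. Replacing the $z_i$ by $\wh D\cup X\cup\{u\}$ turns $Y$ into a component of $K-S$ that
contradicts (1). Hence there is no such $2$-cut.

If $L$ is not $2$-connected, it follows that no block of $L$ contains three vertices of $M^*\cup\{c\}$ other than
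$v$, $y$ and cut vertices. Then Lemma~\ref{lem:chain} gives $Z^*$. If $L$ is $2$-connected, it follows that the
polyhedron $G^*$ satisfies $(*)$ for $a^*,x^*,v,y$ and $M^*\cup\{c\}$. Then the minimality of $G$ gives $Z^*$.

\smallskip
{\em From $Z^*$ to $Q$.} As $Z^*$ contains each $z_i$ but not the edge $a^*z_i$, it contains the new path. Delete
the inner vertices of the new path and replace $a^*$ by $a$.

If $X\ne\emptyset$, $q\ne v$ and $Z^*$ uses $a^*q$, replace this edge by $ax$ followed by a path from $x$ to $q$
through $c_0$. If $X=\{x\}$, this path is the edge $xq$. Otherwise we obtain it from Lemma~\ref{lem:chain}, applied
before the contraction of $X$ to $G^*[X\cup\{q,a^*\}]$ with the edge $a^*q$ added. The lemma applies because every
cut vertex of $L[X\cup\{q\}]$ separates $x$ from $q$. Call the resulting path $Q$.

If $Q$ avoids a non-empty $X$, then $X$ is a component of $G[U]-Q$ with neighbours $a,u,q$. Every other component
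$W$ has at most three neighbours when $a$ and $u$ are counted as one vertex. Suppose that $W$ is adjacent to both.
Then the edge $au$ and a path through $W$ form a cycle. This cycle separates $c_0$ from the neighbour of $u$ on the
span, because these are the two neighbours of $a$ consecutive to $u$. But they are connected, avoiding the cycle,
through $Q-a$, $\wh D$, $T(D)$ and, if $Q$ avoids it, $X$. This contradiction shows that $Q$ is Tutte in $U$.

\smallskip
{\em A span consisting of one vertex.} This can happen only in case (iii). Split the vertex into two adjacent
vertices $u_1,u_2$ of $A$, both adjacent to $a$ and to $D$. The vertex $u_1$ keeps the edges on the side of $x$, and
$u_2$ keeps those on the side of $y$. If the split vertex was $x$ we put $x=u_1$, and if it was $y$ we put $y=u_2$.
Now argue as above. The graph $G^*$ is still smaller than $G$. Each $2$-cut to which we applied (1) or (2) gives a
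$2$-cut of $K$ when $u_1$ and $u_2$ are identified, and the same conclusions follow. Finally, the identification does
not increase the number of neighbours of any component. This completes the proof of (6).

\medskip\noindent{\bf Step 5: joining the paths.}
Let $t$ be the end of $P$ other than $h_1$. The first or the last edge of $\cE(D)$ joins $u$ to $t$ or to a branch
$B_0$ at $t$. The paths $P$ and $Q$, the span of $D$, and this edge or a path from $u$ to $t$ through $B_0$ form a
cycle $Z_0$. Let $B'$ be a component of $J[D]-P$. There are two possibilities.

\begin{itemize}
\item $B'$ is a branch at a vertex of $P$. It is not heavy. We reroute $Z_0$ by (3b) if $B'=B_0$, and by (3a)
otherwise.
\item $B'=\pi^{-1}(W)$ for a component $W$ of $H-P$. Then $W$ contains no shadow. If $B'$ has no neighbour on $A$,
then $B'=W$ has no mark and at most three neighbours. Otherwise $B'$ is a lobe, and $\wh{B'}$ contains no mark by (4).
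As $W$ is then adjacent to $a'$, we have $|T(B')|\le 2$. If the span is a single vertex, $B'$ has at most three
neighbours. If not, we reroute $Z_0$ by (3a).
\end{itemize}

The spans involved are edge-disjoint, so these changes can be made simultaneously. The resulting cycle contains $Q$,
$T(D)$, $u_1$, $u_2$ and all marks in $\wh D$. Every component that it leaves lies in $U$ or in $\wh D$ and has at most
three neighbours. So the cycle is good, and this contradiction proves the theorem.
\end{proof}

\begin{theorem}\label{thm:face}
Let $F$ be a face of a polyhedron $G$, and let $r_1,r_2,r_3$ be vertices of $G$. Then $G$ has a Tutte cycle through
$r_1,r_2,r_3$ and all vertices of $F$. The cycle can be chosen to contain one of any two given consecutive edges of $F$.
\end{theorem}

\begin{proof}
We may assume that the $r_i$ are distinct. Let the edges be $xv$ and $vy$. Insert a vertex $a$ into $F$ and join it to all
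vertices of $F$. No $3$-cut of the new polyhedron contains $a$, so Theorem~\ref{thm:tech} applies. In the cycle that it
gives, replace $xav$ or $vay$ by the edge $xv$ or $vy$. A remaining component that met $F$ would have at most two neighbours
in $G$, which is impossible.
\end{proof}

A component left by a Tutte cycle with at least four vertices in a polyhedron is a side of a $3$-cut. We can always choose
the $r_i$ so that the cycle has at least four vertices, and we obtain:

\begin{corollary}\label{cor:meet}
If a face and three vertices of a polyhedron together meet both sides of every $3$-cut, then the polyhedron is hamiltonian.
\end{corollary}

\begin{theorem}\label{thm:four}
Every polyhedron with at most four $3$-cuts is hamiltonian.
\end{theorem}

\begin{proof}
We use Corollary~\ref{cor:meet}. Every face meets at least one side of each $3$-cut, so each cut requires at most one
further vertex. This settles the case of at most three cuts. If there are four and one of them is not a triangle, choose a
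face that meets both of its sides.

So assume that all four cuts are triangles, and let $S_1,S_2$ be two of them. The triangle $S_2$ avoids one side $Y_1'$ of
$S_1$. Hence $Y_1'$ is contained in one side of $S_2$. The other side $Y_2$ of $S_2$ avoids $Y_1'$ and its neighbourhood
$S_1$, so it is contained in the other side of $S_1$. A face meeting $Y_1'$ and a vertex of $Y_2$ therefore meet both sides
of $S_1$ and of $S_2$. Two vertices are left for the other two cuts.
\end{proof}

Brinkmann and Zamfirescu \cite{BZ} showed that if all polyhedra with at most $k$ $3$-cuts are hamiltonian, then all
polyhedra with at most $k+1$ are traceable. Hence:

\begin{corollary}
Every polyhedron with at most five $3$-cuts is traceable.
\end{corollary}

A graph $G$ is {\em $1$-hamiltonian} if $G$ and all graphs $G-a$ with $a\in V(G)$ are hamiltonian.

\begin{corollary}
Every polyhedron with at most three $3$-cuts is $1$-hamiltonian. This is false for four $3$-cuts.
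\end{corollary}

\begin{proof}
Let $G$ have at most three $3$-cuts and let $a$ be a vertex. Let $C$ bound the face of $G-a$ that contained $a$. Join $a$ to
all vertices of $C$, which creates no new $3$-cut. Let $x,v,y$ be consecutive on $C$. The facial triangle $avy$ misses at
most one side of each $3$-cut. Let $M$ be a smallest non-empty set of vertices outside $avy$ that meets all the missed sides.
Then $|M|\le 3$. If $|M|=3$, there are three pairwise disjoint missed sides, each containing one vertex of $M$. So $(*)$ holds.

The cycle given by Theorem~\ref{thm:tech} has at least four vertices and meets both sides of every $3$-cut, so it is
hamiltonian. Replacing its two edges at $a$ by $xv$ or $vy$ gives a hamiltonian cycle of $G-a$.

For the second statement, insert a vertex of degree $3$ into each face of $K_4$. The result has four $3$-cuts. Deleting a
vertex of the $K_4$ leaves a graph on seven vertices with an independent set of size four, which is not hamiltonian.
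\end{proof}

Splitting a triangulation along all its separating triangles gives pieces without separating triangles. They are the vertices
of the {\em decomposition tree}, in which two pieces are adjacent if they share a separating triangle. Brinkmann, Souffriau and
Van Cleemput \cite{BSV} decided which trees force hamiltonicity, except for trees with one vertex of degree $4$ or $5$ and all
other degrees at most $3$. They reduced these cases to stars. Theorem~\ref{thm:four} settles degree $4$, and we include the
short reduction.

\begin{corollary}
A triangulation is hamiltonian if its decomposition tree has one vertex of degree $4$ and all other degrees at most $3$.
\end{corollary}

\begin{proof}
Root the tree at the vertex of degree $4$ and use induction on its size. For a star, apply Theorem~\ref{thm:four}. Otherwise
some piece other than the root has one or two children, all of which are leaves. Let $Y$ be the side, away from the root, of
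the triangle that it shares with its parent. Replace $Y$ by a single vertex $z$. By induction the result has a hamiltonian
cycle, which contains a path $h_1zh_2$. Lemma~\ref{lem:side}~(i) gives a $Y$-path from $h_1$ to $h_2$ through an interior vertex
of each child. It meets every side of a $3$-cut that is contained in $Y$, so it covers $Y$. Substitute it for $h_1zh_2$.
\end{proof}

\section{The remaining case of five 3-cuts}\label{sec:five}

The best possible form of Theorem~\ref{thm:four} would say that five $3$-cuts are enough. We can neither prove nor disprove this,
even for triangulations. It cannot be reached by prescribing a fourth vertex in Theorem~\ref{thm:face}, because the number three
is optimal there. The Herschel graph is a bipartite polyhedron with classes of sizes $5$ and $6$, and each of its faces contains
two vertices of the larger class. No cycle contains these two and the other four.

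Our results do cover part of the remaining case. A polyhedron is {\em essentially $4$-connected} if every $3$-cut is the
neighbourhood of a vertex of degree $3$.

\begin{corollary}
An essentially $4$-connected polyhedron is hamiltonian if all but at most three of its vertices of degree $3$ lie on one face. In
particular, it is hamiltonian if it has five vertices of degree $3$ and two of them share a face.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:four} we may assume that there are at least five vertices of degree $3$. The face and three further vertices
contain all of them. For a vertex $p$ of degree $3$, the set consisting of $p$ and its neighbours has only four elements. So the
vertices of degree $3$ meet both sides of the neighbourhood of $p$, and Corollary~\ref{cor:meet} applies.
\end{proof}

\end{document}
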